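\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\prolim}[1]{\underset{#1}{\text{``$\lim$''}}\,}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\El}{\mathrm{E}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kan}{K^{\mathrm{an}}}
\newcommand{\Kcont}{K^{\mathrm{cont}}}
\newcommand{\onpi}{\;\mathrm{on}\;(\pi)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
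\newtheorem{claim}[thm]{Claim}

\title{Analytic \textit{K}-theory and Cartan's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Kerz, Saito, and Tamme that analytic
$K$-theory of Tate rings satisfies the Bass fundamental theorem, pro-homotopy
invariance, Milnor excision, and descent. The last two both follow from Cartan's
lemma on the factorization of matrices, without the use of models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Analytic $K$-theory of Tate rings was constructed by Kerz, Saito, and Tamme in
\cite{KSTI}, where its background is explained. The main result of their second
paper \cite{KSTII} is that it satisfies the Bass fundamental theorem, pro-homotopy
invariance, Milnor excision, and descent for rational coverings, as long as there
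are noetherian rings of definition of finite dimension. They derive all four
properties from a fibre sequence which expresses analytic $K$-theory in terms of a
model. Excision then comes from pro-excision \cite{Morrow}, descent comes from
pro-cdh descent \cite{KST-Weibel}, and Weibel's vanishing conjecture, also proved
in \cite{KST-Weibel}, is needed throughout. Dahlhausen, Yaylali, and Zhou
\cite{DYZ} have since obtained Nisnevich descent and non-noetherian extensions,
using the $K$-theory of nuclear modules \cite{Andreychev} and a more general form
of pro-cdh descent.

Our aim is a more elementary proof. We obtain the Bass fundamental theorem
(Corollary~\ref{cor:bass}), Milnor excision (Theorem~\ref{thm:excision}), and
descent (Theorem~\ref{thm:descent}) from classical $K$-theory alone. The first two
hold for all complete Tate rings, and the third for all sheafy ones. We also prove
the fibre sequence (Theorems~\ref{thm:fibre} and \ref{thm:model}) and pro-homotopy
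invariance (Corollary~\ref{cor:homotopy}) under the original hypotheses. For these
we still need Weibel vanishing, whose proof rests on pro-cdh descent. It is
invoked once, to see that a certain sequence is eventually constant. From
\cite{KSTI,KSTII} we assume nothing but definitions, and all weak equivalences in
the statements just listed become equivalences of pro-spectra.

The point is that Milnor squares and Laurent coverings are both \emph{glueing
squares}. For such a square, Cartan's lemma makes the classifying spaces of the
general linear groups into a cartesian square, up to an error in $K_1$. On the
analytic simplices the plus construction has no effect, and the Bass construction
removes the errors in $K_0$ and $K_1$. This argument occupies
Section~\ref{sec:excision} and Subsection~\ref{sec:descent}, which can be read
directly after Lemma~\ref{lem:bounded}.

Several of the ideas are old. We take glueing squares and the form of Cartan's
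lemma from Kedlaya and Liu \cite[Sec.~2.7]{KL}, who use them to glue modules. The
closest model for Theorem~\ref{thm:excision} is the Mayer--Vietoris theorem for
complex Banach algebras presented by Bradd and Higson \cite[Sec.~2]{BH}. Proving
excision by means of $\GL$ and homotopy invariance goes back to Karoubi and
Villamayor \cite{KV} and to Weibel \cite{Weibel-KH}; see \cite[Sec.~7]{KSTI} for
an analytic version under a fibration hypothesis. The reduction to Laurent
coverings is Tate's \cite{Tate}. Subsection~\ref{sec:fibre} follows the outline of
\cite[Sec.~2.2]{KSTII}, but its main input, quoted there from
\cite[Thm.~6.9]{KSTI}, receives a short proof using formal power series
(Claim~\ref{claim:adic}).

\subsection*{Notation and conventions}
Rings are commutative. An adic ring is a ring $A_0$ with an element $\pi$ such
that $A_0=\lim_n A_0/(\pi^n)$. We require that a single power of $\pi$ kills all
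$\pi$-power torsion, as is the case if $A_0$ is noetherian or $\pi$-torsion free.
Tate rings are complete and come with a topologically nilpotent unit $\pi$. They
are the rings $A_0[1/\pi]$ with $A_0$ adic, and the image of $A_0$ is called a
ring of definition. Homomorphisms are continuous and preserve $\pi$.

For $R$ adic or Tate, $R\la t\ra$ and $R\la t,t^{-1}\ra$ consist of the series
whose coefficients tend to zero. For $j\ge1$ the rings
\[
R\la\Delta^p_{\pi^j}\ra=R\la t_0,\dots,t_p\ra/(t_0+\dots+t_p-\pi^j)
\cong R\la t_1,\dots,t_p\ra
\]
form a simplicial ring $R\la\Delta_{\pi^j}\ra$. These form a tower in $j$ under
$t_i\mapsto\pi t_i$. The polynomial version is $R[\Delta_{\pi^j}]$.

We write $K$ for non-connective $K$-theory, $k=\tau_{\ge0}K$, and $K(R\onpi)$ for
the fibre of $K(R)\to K(R[1/\pi])$. Limits and colimits of pro-spectra are formed
in the stable $\infty$-category $\Pro(\Sp)$. Geometric realization is denoted by
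$|-|$. We use the following standard facts.
\begin{itemize}
\item[-] The natural map $\B\GL(R)\to\Omega^\infty\tau_{\ge1}k(R)$ is a plus
construction with respect to the elementary subgroup $\El(R)$. That is, on $\pi_1$
it is the quotient by $\El(R)$, and it is an isomorphism on homology with
coefficients in any local system on the target \cite[Ch.~IV]{Kbook}.
\item[-] $\Omega^\infty$ commutes with realizations of connective spectra
\cite[Prop.~1.4.3.9]{HA}.
\item[-] For simplicial pointed connected spaces, realization preserves degreewise
cartesian squares, and $\pi_1|X_\bullet|=\pi_0(\pi_1X_\bullet)$
\cite[App.~B]{BF}.
\end{itemize}

\section{Recollections, and comparison with continuous \textit{K}-theory}

\subsection{The analytic Bass construction}\label{sec:bass}

Consider functors from adic rings, or from Tate rings, to spectra. Among them $k$
is a connective $E_\infty$-algebra, so $k$-modules form a stable $\infty$-category
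with objectwise truncations. For a $k$-module $F$ put
\begin{align*}
\Gamma F(R)&=F(R\la t\ra)\sqcup_{F(R)}F(R\la t^{-1}\ra),\\
\Lambda F(R)&=\fib\big(\Gamma F(R)\to F(R\la t,t^{-1}\ra)\big),\\
\Theta F(R)&=\Omega F(R\la t,t^{-1}\ra).
\end{align*}
Multiplication by $t\in K_1(\mathbb Z[t,t^{-1}])$ and the boundary map give a map
of $k$-modules
\[
\lambda\colon F\xrightarrow{\ \mu\ }\Theta F\xrightarrow{\ \partial\ }\Lambda F.
\]
The maps $\Lambda^n(\lambda)$ form the \emph{Bass sequence}
$F\to\Lambda F\to\Lambda^2F\to\cdots$. We set
\[
F^\Delta(R)=\prolim{j}|F(R\la\Delta_{\pi^j}\ra)|,\qquad
LF(R)=\colim_n\,(\Lambda^nF)^\Delta(R).
\]
Both are exact in $F$, and $(-)^\Delta$ commutes with $\Lambda$ and $\lambda$. So
$LF$ is the analytic Bass construction of $F^\Delta$ in the sense of
\cite[Sec.~4.4]{KSTI}, and the analytic $K$-theory of a Tate ring $A$
\cite[Def.~6.11, 6.15]{KSTI} is
\[
\Kan(A)=Lk(A).
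\]
Since $LF$ is built from a diagram of $k$-modules, it too carries a map $\lambda$.

The next lemma is a variant of \cite[Lem.~4.15]{KSTI}. Its hypothesis concerns
$F$, and not $F^\Delta$, which may well be unbounded.

\begin{lemma}\label{lem:bounded}
If the homotopy groups of a $k$-module $F$ vanish outside a fixed finite interval
$[a,b]$, then $LF=0$.
\end{lemma}

\begin{proof}
Let $\lambda_n\colon F\to\Lambda^nF$ be the composite in the Bass sequence. By
naturality of $\partial$,
\[
\lambda_{n+1}\simeq\Lambda(\lambda_n)\circ\partial\circ\mu
\simeq\partial\circ\Theta(\lambda_n)\circ\mu .
\]
By induction, $\lambda_n$ factors through $\Theta^nF$, which lives in degrees
$\le b-n$. Fix $n>b-a$. Then $\lambda_n$ is null as a map of $k$-modules. Hence
$(\Lambda^mF)^\Delta\to(\Lambda^{m+n}F)^\Delta$ is null for every $m$, and the
colimit vanishes.
\end{proof}

\begin{ex}\label{ex:covers}
Suppose that $\lambda\colon F\to\Lambda F$ is an equivalence. Then $\partial$ has
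a section, so the sequences
\[
0\to\pi_i\Gamma F(R)\to\pi_iF(R\la t,t^{-1}\ra)\to\pi_{i-1}\Lambda F(R)\to0
\]
are exact. As $R\to R\la t\ra$ has a retraction, $\Gamma$ commutes with
truncation. It follows that $\Lambda\tau_{\ge m}F\to\Lambda F\simeq F$ is the
$(m-1)$-connective cover. Thus $\lambda$ for $\tau_{\ge m}F$ is the canonical map
$\tau_{\ge m}F\to\tau_{\ge m-1}F$, and the Bass sequence of $\tau_{\ge0}F$ is
\begin{equation}\label{eq:covers}
\tau_{\ge0}F\to\tau_{\ge-1}F\to\tau_{\ge-2}F\to\cdots .
\end{equation}
These identifications are natural in $F$ and $m$, because they are maps over $F$
between connective covers of $F$.

By the classical fundamental theorem \cite[Thm.~6.6]{TT}, this applies to the
following functors on adic rings:
\[
A_0\mapsto K(A_0/(\pi^j))\qquad\text{and}\qquad S\colon A_0\mapsto K(A_0\onpi).
\]
Indeed, neither changes when a ring with bounded $\pi$-power torsion, such as
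$A_0[t]$ or $A_0[t,t^{-1}]$, is replaced by its $\pi$-adic completion. For $S$
this is the usual excision with supports, cf.\ \cite[Prop.~3.19]{TT}: perfect
complexes supported on $(\pi)$ are generated by the Koszul complex of $\pi$, and
completion preserves its derived endomorphisms because it preserves the kernel and
cokernel of $\pi$. For the same reason,
\[
S^\Delta(A_0)\simeq\prolim{j}|K(A_0[\Delta_{\pi^j}]\onpi)|
=:K^{\pi^\infty}(A_0\onpi).
\]
\end{ex}

\subsection{The fibre sequence}\label{sec:fibre}

Write $\Kcont(A_0)=\prolim{j}K(A_0/(\pi^j))$. The noetherian case of the following
theorem gives \cite[Thm.~2.4]{KSTII}.

\begin{thm}\label{thm:fibre}
For an adic ring $A_0$ with $A=A_0[1/\pi]$ there is a natural fibre sequence,
compatible with $\lambda$,
\[
\colim_n\,(\tau_{\ge-n}S)^\Delta(A_0)\to\Kcont(A_0)\to\Kan(A).
\]
If $A_0$ is noetherian of finite dimension, the first term is
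$K^{\pi^\infty}(A_0\onpi)$.
\end{thm}

\begin{proof}
The map from $\tau_{\ge0}S(A_0)$ to the fibre of $k(A_0)\to k(A)$ has its cofibre
in degree $-1$. Lemma~\ref{lem:bounded} therefore gives a fibre sequence
\[
L(\tau_{\ge0}S)(A_0)\to Lk(A_0)\to\Kan(A),
\]
whose first term is as stated by \eqref{eq:covers}. The equivalence in
Claim~\ref{claim:adic} below comes from natural homomorphisms of $A_0$-algebras,
hence from a map of towers of $k$-modules. Together with \eqref{eq:covers} it
yields
\begin{equation}\label{eq:middle}
Lk(A_0)\simeq\colim_n\,\prolim{j}\tau_{\ge-n}K(A_0/(\pi^j)).
\end{equation}
Negative $K$-groups are nil-invariant, so the map from \eqref{eq:middle} to
$\Kcont(A_0)$ has cofibre $\colim_n\tau_{<-n}K(A_0/(\pi))$. This is zero, since
$\Sp\to\Pro(\Sp)$ is a left adjoint.

Now let $A_0$ be noetherian of dimension $d$. By \cite[Thm.~B]{KST-Weibel}, any
noetherian ring $R$ of dimension at most $d$ has $K_i(R[t_1,\dots,t_p])=0$ for
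$i<-d$ and $p\ge0$. Applying this to $A_0$ and $A$, we get
$(\tau_{\ge-n}S)^\Delta(A_0)\simeq S^\Delta(A_0)$ for $n>d$.
\end{proof}

\begin{claim}\label{claim:adic}
The augmentations $A_0\la\Delta_{\pi^j}\ra\to A_0/(\pi^j)$, $t_i\mapsto0$, induce
an equivalence $k^\Delta(A_0)\simeq\prolim{j}k(A_0/(\pi^j))$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:adic}]
Let $P_j^p$ be the completion of $A_0[\Delta^p_{\pi^j}]$ along
$(\pi,t_0,\dots,t_p)$. It is the formal power series ring over $A_0$ in any $p$ of
the $t_i$. The substitution $t_i\mapsto\pi t_i$ and the inclusion give maps
\[
P_{j+1}\to A_0\la\Delta_{\pi^j}\ra\to P_j ,
\]
which show that the two towers of augmented simplicial rings are pro-isomorphic.
So we may work with $P_j$. Let $I_j=(t_0,\dots,t_p)$ be the kernel of
$P_j\to A_0/(\pi^j)$.

Suppose first that $A_0$ is $\pi$-torsion free. We show that $I_j$ is
contractible. A normalized $p$-cycle is an element $f\in I_j^p$ whose faces all
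vanish. Such an element has the form $f=t_0\cdots t_p\,g$ with $g\in P^p_j$. For
$p=0$ this is clear. For $p>0$, the vanishing of $d_1f,\dots,d_pf$ gives
$f=t_1\cdots t_p\,h$, and then $0=d_0f=t_0\cdots t_{p-1}\,d_0h$. Each $t_i$ is a
non-zero divisor in $P_j^{p-1}$, being a coordinate or equal to $\pi^j$. So
$d_0h=0$, that is, $t_0$ divides $h$. Now $t_1\cdots t_{p+1}\,s_0(g)\in I_j^{p+1}$
has zeroth face $f$, and its other faces vanish. Thus $f$ is a boundary.

The ring $P_j^p$ is complete along $I_j^p$, so this pair is henselian.
Consequently $K_0(P^p_j)=K_0(A_0/(\pi^j))$, and $\GL(P_j)\to\GL(A_0/(\pi^j))$ is
surjective with kernel $1+\Mat_\infty(I_j)$. As a simplicial set, this kernel is a
direct sum of copies of $I_j$, hence contractible. We get
$|\B\GL(P_j)|\simeq\B\GL(A_0/(\pi^j))$. Therefore
\[
\Omega^\infty|\tau_{\ge1}k(P_j)|\to\Omega^\infty\tau_{\ge1}k(A_0/(\pi^j))
\]
is a homology isomorphism of connected infinite loop spaces, and so an
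equivalence. Thus $|k(P_j)|\simeq k(A_0/(\pi^j))$ for every $j$.

In general, let $\pi^c$ kill the $\pi$-power torsion $T\subseteq A_0$, and let
$j\ge c$. Then $T\cap\pi^jA_0=0$. So $A_0/T$ is adic, and the $\pi$-power torsion
$J_j\subseteq I_j$ consists of the series in $t_1,\dots,t_p$ with coefficients in
$T$ and without constant term. The $c$-fold transition map kills these series, so
the towers $P_j$ and $P_j/J_j$ are pro-isomorphic. The ideal $I_j/J_j$ is
henselian, and it is contractible because it is isomorphic to the ideal $I_j$ for
$A_0/T$. Hence the preceding paragraph applies to $P_j/J_j$.
\end{proof}

\begin{cor}[Bass fundamental theorem]\label{cor:bass}
For every Tate ring $A$, the map $\lambda\colon\Kan(A)\to\Lambda\Kan(A)$ is an
equivalence. For each $i\in\mathbb Z$ there is thus an exact sequence of
pro-groups
\begin{multline*}
0\to\Kan_i(A)\to\Kan_i(A\la t\ra)\oplus\Kan_i(A\la t^{-1}\ra)\\
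\to\Kan_i(A\la t,t^{-1}\ra)\to\Kan_{i-1}(A)\to0,
\end{multline*}
in which multiplication by $t$ splits the surjection.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:fibre} to a ring of definition. The first term and, by
\eqref{eq:middle}, the second are colimits over $n$ coming from sequences
\eqref{eq:covers}. By Example~\ref{ex:covers}, $\lambda$ acts on them as the shift
from $n$ to $n+1$, which is an equivalence on the colimit. So $\lambda$ is an
equivalence on the third term. Then $\mu\lambda^{-1}$ is a section of $\partial$,
and the exact sequence follows from the definition of $\Lambda$.
\end{proof}

\begin{cor}[Pro-homotopy invariance]\label{cor:homotopy}
If the Tate ring $A$ has a noetherian ring of definition $A_0$ of finite
dimension, then
\[
\Kan(A)\xrightarrow{\ \simeq\ }\prolim{t\mapsto\pi t}\Kan(A\la t\ra).
\]
\end{cor}

\begin{proof}
The ring $A_0\la t\ra$ is also noetherian of finite dimension. By
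Theorem~\ref{thm:fibre}, and since limits commute, it suffices to prove the
corresponding statement at $A_0$ for $K(-/(\pi^j))$ and for
$|S(-\la\Delta_{\pi^j}\ra)|$, with $j$ fixed. For this it is enough that the
endomorphisms $t\mapsto\pi^jt$ and $t\mapsto0$ of $A_0\la t\ra$ induce homotopic
maps. Modulo $\pi^j$ they are equal. On $A_0\la t\ra\la\Delta_{\pi^j}\ra$ they are
joined by the simplicial homotopy which assigns to $\alpha\colon[p]\to[1]$ the
ring endomorphism $t\mapsto t\sum_{\alpha(i)=1}t_i$.
\end{proof}

\section{Excision for glueing squares}\label{sec:excision}

We call a commutative square of Tate rings
\[
\square\;=\quad
\begin{tikzcd}
A\ar[r]\ar[d]&B\ar[d]\\
C\ar[r]&D
\end{tikzcd}
\]
a \emph{glueing square} if $0\to A\to B\oplus C\to D\to0$ is exact and $C\to D$
has dense image. (The definition in \cite{KL} has a further condition on spectra,
which we do not need.) Milnor squares are the case in which $C\to D$ is
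surjective.

A continuous linear surjection between complete metrizable modules over a Tate
ring is open \cite[Lem.~2.4(i)]{Huber-gen}. So $B\oplus C\to D$ is open, and $A$
carries the subspace topology. The exact sequence therefore stays exact on null
sequences. It follows that $\square\la t\ra$, $\square\la t,t^{-1}\ra$, and
$\square\la\Delta^p_{\pi^j}\ra$ are glueing squares. Hence the constructions of
Subsection~\ref{sec:bass} and Lemma~\ref{lem:bounded} apply word for word to
functors on glueing squares which are modules over $\square\mapsto k(A)$.

Let $H\subseteq K_1(D)$ be the image of $K_1(B)\oplus K_1(C)$, and let
$G\subseteq\GL(D)$ be its preimage. We omit the maps to $D$ from the notation.

\begin{lemma}[Cartan's lemma]\label{lem:cartan}
Every element of $G$ is a product $bc$ with $b\in\GL(B)$ and $c\in\GL(C)$.
\end{lemma}

\begin{proof}
We first factor matrices close to $1$. Choose rings of definition $B_0$ and $C_0$
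containing $\pi$. Their images are bounded, so they lie in a ring of definition
$D_0$. By openness, $\pi^rD_0\subseteq B_0+C_0$ for some $r\ge0$. Let
$g\in1+\pi^m\Mat_n(D_0)$ with $m>2r$. Write $g=1+x+y$ with
$x\in\pi^{m-r}\Mat_n(B_0)$ and $y\in\pi^{m-r}\Mat_n(C_0)$. Then
$g=(1+x)\,g'\,(1+y)$, where
\[
g'=1-(1+x)^{-1}xy(1+y)^{-1}\in1+\pi^{m+1}\Mat_n(D_0).
\]
Repeat this with $g'$, and so on. The products of the left and of the right
factors converge to elements $b\in1+\pi\Mat_n(B_0)$ and $c\in1+\pi\Mat_n(C_0)$.
These are invertible, and $g=bc$.

Next let $e\in\El_n(D)$. By density there is $c'\in\El_n(C)$ such that $ec'^{-1}$
is close to $1$. Hence $e\in\GL(B)\GL(C)$. Finally, $G=\GL(B)\El(D)\GL(C)$ by
definition of $G$.
\end{proof}

\begin{thm}\label{thm:excision}
For every glueing square, and in particular for every Milnor square of Tate rings,
the square of pro-spectra
\[
\begin{tikzcd}
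\Kan(A)\ar[r]\ar[d]&\Kan(B)\ar[d]\\
\Kan(C)\ar[r]&\Kan(D)
\end{tikzcd}
\]
is cartesian.
\end{thm}

\begin{proof}
Let $W(\square)$ be the total cofibre of the square $\tau_{\ge1}k(\square)$. Then
$W$ is a $1$-connective $k$-module on glueing squares, with $\pi_1W=K_1(D)/H$.
Applying Lemma~\ref{lem:bounded} to $\tau_{\le0}k$ and to $\tau_{\le1}W$, we find
that the total cofibre of $\Kan(\square)$ is
$LW(\square)\simeq L(\tau_{\ge2}W)(\square)$. As $(-)^\Delta$ commutes with
$\Lambda$, it suffices to prove that
\begin{equation}\label{eq:goal}
|\tau_{\ge2}W(\square\la\Delta_{\pi^j}\ra)|=0
\end{equation}
for every glueing square and every $j$.

Let $k_H(D)$ be the fibre of $\tau_{\ge1}k(D)\to\tau_{\le1}W(\square)$. Then
$\Omega^\infty k_H(D)$ is the covering space of $\Omega^\infty\tau_{\ge1}k(D)$
with fundamental group $H$, and its pullback to $\B\GL(D)$ is $\B G$. Consider the
two squares
\[
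\begin{tikzcd}
\B\GL(A)\ar[r]\ar[d]&\B\GL(B)\ar[d]\\
\B\GL(C)\ar[r]&\B G
\end{tikzcd}
\qquad
\begin{tikzcd}
\tau_{\ge1}k(A)\ar[r]\ar[d]&\tau_{\ge1}k(B)\ar[d]\\
\tau_{\ge1}k(C)\ar[r]&k_H(D).
\end{tikzcd}
\]
The right one has total cofibre $\tau_{\ge2}W(\square)$. The left one maps to
$\Omega^\infty$ of the right one, naturally in $\square$, and at each corner this
map is a plus construction with respect to the elementary subgroup.

The left square is cartesian. Indeed, the components of the homotopy pullback are
the double cosets $\GL(B)\backslash G/\GL(C)$, and by Lemma~\ref{lem:cartan} there
is only one. Its fundamental group is $\GL(B)\times_G\GL(C)=\GL(A)$, and it has no
higher homotopy groups.

Now evaluate both squares on $\square\la\Delta_{\pi^j}\ra$ and realize. The left
square stays cartesian, because all its spaces are connected. By
Claim~\ref{claim:plus} below, it becomes equivalent to $\Omega^\infty$ of the
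realized right square. The latter consists of $1$-connective spectra, and a
pullback of such spectra is connective. As $\Omega^\infty$ detects equivalences of
connective spectra, the realized right square is cartesian. This is
\eqref{eq:goal}.
\end{proof}

\begin{claim}\label{claim:plus}
Let $R$ be a Tate ring, and let $G_\bullet$ be a simplicial subgroup of
$\GL(R\la\Delta_{\pi^j}\ra)$ containing $E_\bullet=\El(R\la\Delta_{\pi^j}\ra)$.
Let $\B G_\bullet\to Y_\bullet$ be a map of simplicial pointed spaces which in
degree $p$ is a plus construction with respect to $E_p$. Then
$|\B G_\bullet|\to|Y_\bullet|$ is an equivalence.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:plus}]
The simplicial group $E_\bullet$ is connected, since the $1$-simplex
$e_{il}(a\pi^{-j}t_1)$ joins the elementary matrix $e_{il}(a)$ to $1$. So the map
on fundamental groups, $\pi_0(G_\bullet)\to\pi_0(G_\bullet/E_\bullet)$, is an
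isomorphism. For any local system on $|Y_\bullet|$, the map on homology is an
isomorphism in each simplicial degree, hence after realization. Whitehead's
theorem gives the claim.
\end{proof}

\section{Descent and an application}

\subsection{Descent for affinoid coverings}\label{sec:descent}

Let $X=\Spa(A,A^+)$ with $A$ Tate, and assume that $\cO_X$ is a sheaf. This holds
whenever $A$ has a noetherian ring of definition \cite[Thm.~2.2]{Huber-gen}. For
an open affinoid $U\subseteq X$ we abbreviate $\Kan(\cO_X(U))$ to $\Kan(U)$.

\begin{thm}\label{thm:descent}
Let $\cU=(U_i)$ be a finite open covering of $X$ such that all intersections
$U_{i_0}\cap\dots\cap U_{i_p}$ are affinoid, for instance a rational covering.
Then
\[
\Kan(A)\to\lim_{[p]\in\Delta}\ \prod_{i_0,\dots,i_p}
\Kan(U_{i_0}\cap\dots\cap U_{i_p})
\]
is an equivalence of pro-spectra.
\end{thm}

\begin{proof}
Let $U\subseteq X$ be open affinoid and $f\in\cO_X(U)$. Consider the Laurent
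covering of $U$ by $U'=\{|f|\le1\}$ and $U''=\{|f|\ge1\}$. The ring
$\cO_X(U'\cap U'')$ is a quotient of $\cO_X(U)\la t,t^{-1}\ra$ via $t\mapsto f$.
Splitting a series into its non-negative and negative parts, and using the sheaf
property, we get an exact sequence
\[
0\to\cO_X(U)\to\cO_X(U')\oplus\cO_X(U'')\to\cO_X(U'\cap U'')\to0 .
\]
The image of $\cO_X(U'')$ contains all Laurent polynomials in $f$, so it is dense.
By Theorem~\ref{thm:excision}, $\Kan$ satisfies descent for this covering.

The rest is Tate's reduction. Work in the poset of open affinoids of $X$. Call a
sieve on $U$ \emph{good} if, for every open affinoid $V\subseteq U$, the
pro-spectrum $\Kan(V)$ is the limit of $\Kan$ over the members of the sieve
contained in $V$. As for any presheaf, the good sieves form a Grothendieck
topology; apply \cite[Prop.~C.1]{Hoyois} to the presheaves of spaces
$\mathrm{Map}(Z,\Kan(-))$, $Z\in\Pro(\Sp)$. For the sieve generated by a finite
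covering with affinoid intersections, the limit over the sieve is the \v{C}ech
limit. Laurent coverings restrict to Laurent coverings, so they generate good
sieves. It therefore suffices to refine $\cU$ by a finite iteration of Laurent
coverings.

By \cite[Lem.~2.6]{Huber-gen}, $\cU$ is refined by a standard rational covering
$X_i=X(\frac{f_1,\dots,f_n}{f_i})$, where $\sum a_if_i=1$ for some $a_i\in A$.
Multiplying all $f_i$ by $\pi^{-m}$ and all $a_i$ by $\pi^m$ with $m$ large, we
may assume that the $a_i$ are topologically nilpotent. Then $\max_i|f_i(x)|>1$ for
every $x\in X$.

Subdivide $X$ by the Laurent coverings of $f_1,\dots,f_n$ in turn. For a resulting
piece $V$, let $I$ be the set of those $i$ for which $|f_i|\ge1$ was imposed. If
$I$ is empty, so is $V$. Otherwise the $f_i$ with $i\in I$ are units on $V$, and
we subdivide $V$ by the Laurent coverings of all $f_i/f_l$ with $i,l\in I$. On
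each new piece the functions $|f_i|$, $i\in I$, are totally ordered. A largest one
also dominates the $|f_l|$ with $l\notin I$, as these are at most $1$. So the
piece lies in some $X_i$.
\end{proof}

\subsection{Non-affine models}

In \cite{KSTII}, descent is deduced from a version of the fibre sequence for
non-affine models. We recover that version, \cite[Thm.~2.10]{KSTII}, by arguing in
the opposite direction. For a scheme $Y$ of finite type over $A_0$, define
$\Kcont(Y)$ and $K^{\pi^\infty}(Y\onpi)$ as in the affine case, using the base
changes of $Y$ to $A_0/(\pi^j)$ and to $A_0[\Delta_{\pi^j}]$.

\begin{thm}\label{thm:model}
Let $A_0$ be a noetherian adic ring of finite dimension, and let
$Y\to\Spec(A_0)$ be proper and an isomorphism over $A=A_0[1/\pi]$. There is a
fibre sequence
\[
K^{\pi^\infty}(Y\onpi)\to\Kcont(Y)\to\Kan(A).
\]
\end{thm}

\begin{proof}
Choose a finite affine open covering $(V_i)$ of $Y$. For a non-empty set $I$ of
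indices, $V_I=\bigcap_{i\in I}V_i$ is affine. The $\pi$-adic completion $B_I$ of
its ring of functions is noetherian of finite dimension. Theorem~\ref{thm:fibre}
and the invariance under completion from Example~\ref{ex:covers} give fibre
sequences
\[
K^{\pi^\infty}(V_I\onpi)\to\Kcont(V_I)\to\Kan(B_I[1/\pi]),
\]
natural in $I$. Take the limit over $I$. It is finite, so it commutes with
realizations and can be computed level-wise. By Zariski descent
\cite[Thm.~8.1]{TT}, the first two terms become $K^{\pi^\infty}(Y\onpi)$ and
$\Kcont(Y)$.

Let $X=\Spa(A,A^+)$, with $A^+$ the integral closure of the image of $A_0$. Since
$Y$ is proper, the adic generic fibre of its $\pi$-adic completion is
$Y\times_{\Spec(A_0)}X$ \cite[Prop.~1.9.6]{Huber-book}, which here equals $X$. The
generic fibres of the completed $V_i$ thus form an open covering of $X$ whose
intersections are affinoid, with rings $B_I[1/\pi]$. The limit over $I$ is the
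\v{C}ech limit of this covering, so the third term becomes $\Kan(A)$ by
Theorem~\ref{thm:descent}.
\end{proof}

\end{document}
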